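\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Pic}{{\rm Pic}}

\begin{document}

\title[Orders with unusual sets of distances]{On orders in number fields of arbitrary degree with unusual sets of distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

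\begin{abstract}
The set of distances of an order $\OO$ in a number field of degree $n$ is called unusual if $\min\Delta(\OO)>1$. Brantner, Geroldinger and Reinhart, and later Reinhart, characterized these orders for $n=2$. We treat arbitrary degree. For every order, we reduce the problem to a local one and show that $\min\Delta(\OO)<30\log_2n+75$. We prove the sharp bound $\min\Delta(\OO)\leq 2$, and characterize equality, for a class of orders that contains all monogenic orders, all cubic orders, all orders $\Z+\mathfrak{a}$ and all orders whose index has no prime divisor below $4n^2$. Finally, we construct an order of degree nine with trivial Picard group and $\min\Delta(\OO)=2$. Thus class number two, which is necessary in quadratic fields, is not necessary in general.
\end{abstract}

\maketitle

\section{Introduction and terminology}\label{1}

Let $H$ be a commutative cancellative monoid in which every nonunit is a product of {\it atoms} (irreducible elements). The numbers of atoms that occur in the factorizations of $a\in H$ form the set of lengths $\mathsf{L}(a)$. The differences of consecutive elements of $\mathsf{L}(a)$, taken over all $a\in H$, form the {\it set of distances} $\Delta(H)$. If it is empty, then $H$ is called {\it half-factorial} and we put $\min\Delta(H)=0$. Otherwise $\min\Delta(H)=\gcd\Delta(H)$. For a domain, these notions refer to its monoid of nonzero elements (see \cite{GHK}).

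\smallskip
Let $\OO$ be an order in a number field $K$ of degree $n\geq 2$. It is known that $\min\Delta(\OO)\leq 1$ if $|\Pic(\OO)|\geq 3$, if $\OO$ is locally half-factorial (Philipp \cite{Ph}), or if $\OO$ is seminormal (Geroldinger and Zhong \cite{GZ}). Rago \cite{Ra} characterized the half-factorial orders in terms of the valuations of their local atoms. The first orders with $\min\Delta(\OO)>1$ were found by Brantner, Geroldinger and Reinhart \cite[Theorem 4.14]{BGR}, who proved that $\min\Delta(\OO)\leq 2$ for $n=2$. Reinhart \cite{Re} called such sets of distances {\it unusual}. He showed that for $n=2$ they force $K$ to have class number two, and he characterized the quadratic orders in which they occur \cite[Theorems 2.6 and 2.9]{Re}. These proofs rest on an explicit list of the irreducible ideals of a quadratic order. We are not aware of any characterization, or of any example, with $n>2$.

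\smallskip
We proceed as follows. In Section~\ref{2} we show, for all orders, that $\min\Delta(\OO)$ is governed by certain homomorphisms on the completions of $\OO$ (Proposition~\ref{criterion}). It follows that the map ${\rm spec}(\OO_K)\to{\rm spec}(\OO)$ is bijective whenever $\Delta(\OO)$ is unusual (Theorem~\ref{necessary}). In Section~\ref{3} we prove that every order satisfies $\min\Delta(\OO)<30\log_2n+75$ (Theorem~\ref{bound}).

Section~\ref{4} contains the main result (Theorem~\ref{main}). It gives the sharp bound $\min\Delta(\OO)\leq 2$, together with a characterization of equality, provided that each prime ideal containing the conductor is stable, or is locally generated by two elements, or has residue characteristic larger than $4n^2$. No hypothesis remains for monogenic orders, for cubic orders, or for the orders $\Z+\mathfrak{a}$ with $\mathfrak{a}$ a nonzero ideal of $\OO_K$ (Corollary~\ref{small}). In particular, Reinhart's characterization extends to $\Z+f\OO_K$ in every degree (Corollary~\ref{conductor}).

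In Section~\ref{5} we show that higher degrees also bring a new phenomenon: there is an order with trivial Picard group and $\min\Delta(\OO)=2$ (Theorem~\ref{example}). We have not been able to decide whether $\min\Delta(\OO)\leq 2$ holds for all orders (see Remark~\ref{open}).

\bigskip
We now fix the notation. For $a,b\in\Z$, let $[a,b]$ be the set of integers between $a$ and $b$ inclusive. Let $\f$ be the conductor of $\OO$, and let $\mathcal{I}^*(\OO)$ be the monoid of invertible ideals of $\OO$. For a nonzero prime ideal $\p$ of $\OO$, the completion $\widehat{\OO}_{\p}$ is a compact open subring of $K_{\p}=\prod_{\PP}K_{\PP}$, where $\PP$ runs through the prime ideals of $\OO_K$ above $\p$. Let $H_{\p}=\widehat{\OO}_{\p}\cap K_{\p}^{\times}$.

We use the following standard facts (see \cite[Sections 2.11 and 3.7]{GHK} and \cite[Section I.12]{Ne}). Modulo units, $H_{\p}$ is the monoid of nonzero elements of $\OO_{\p}$, and $\mathcal{I}^*(\OO)$ is the coproduct of the monoids $H_{\p}/H_{\p}^{\times}$. Taking ideal classes thus defines homomorphisms $\chi_{\p}:K_{\p}^{\times}\to\Pic(\OO)$. The images of the local unit groups of $\OO_K$ under the $\chi_{\p}$ generate the kernel of the epimorphism $\Pic(\OO)\to\Pic(\OO_K)$. Every class in $\Pic(\OO)$ contains infinitely many invertible prime ideals.

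We call $\p$ {\it unibranch} if only one prime ideal $\PP$ lies above it. In this case we set
\[
A_{\p}=\{\mathsf{v}_{\PP}(u):u\textnormal{ is an atom of }\OO_{\p}\}.
\]
Note that $\gcd A_{\p}=1$, and that $A_{\p}=\{1\}$ if $\f\not\subseteq\p$.

\section{Necessary conditions and a local criterion}\label{2}

Let $d\geq 2$. A {\it $d$-weight at $\p$} is a homomorphism $w:K_{\p}^{\times}\to\Z/2d\Z$ that maps every atom of $H_{\p}$ to $1$ or $2$. We regard this value as an integer, called the weight of the atom. The weight of a factorization is the sum of the weights of its atoms. We say that $w$ is {\it integral} if any two factorizations of the same element have the same weight.

The set $\{1,2\}$ contains no coset of a nonzero subgroup of $\Z/2d\Z$. Therefore,
\begin{equation}\label{coset}
\textnormal{if a coset of a subgroup $G\subseteq K_{\p}^{\times}$ consists of atoms, then $w(G)=0$.}
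\end{equation}
In particular, $w$ vanishes on the open subgroup $H_{\p}^{\times}$.

\begin{proposition}\label{criterion}
Let $d\geq 2$. Then $\Delta(\OO)\subseteq d\Z$ if and only if the following conditions are satisfied:
\begin{enumerate}
\item[(a)] $|\Pic(\OO)|\leq 2$.
\item[(b)] At each $\p$ there is a $d$-weight $w_{\p}$ whose atoms of weight $2$ are precisely the atoms in the kernel of $\chi_{\p}$.
\end{enumerate}
In this case, $\OO$ is half-factorial if and only if every $w_{\p}$ is integral.
\end{proposition}

\begin{proof}
If $|\Pic(\OO)|\geq 3$, then $1\in\Delta(\OO)$ (see \cite[Theorem 2.11.12 and Proposition 6.7.1]{GHK}). So let $|\Pic(\OO)|\leq 2$. Give an atom of $\mathcal{I}^*(\OO)$ the weight $2$ if it is principal, and the weight $1$ otherwise. An atom of $\OO$ generates either a principal atom of $\mathcal{I}^*(\OO)$ or a product of two nonprincipal atoms. Hence a factorization of $a\in\OO$ of length $\ell$ yields a factorization of $a\OO$ of weight $2\ell$.

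Conversely, suppose that $I\in\mathcal{I}^*(\OO)$ has factorizations of weights $\omega$ and $\omega'$, with $r$ and $r'$ nonprincipal atoms. Then $r\equiv r'\bmod 2$. Set $s=\max\{r,r'\}$. If $s>0$, choose a nonprincipal invertible prime ideal $Q$ coprime to $I$. The ideals $Q^2$ and $JQ$, where $J$ is a nonprincipal atom dividing $I$, are generated by atoms of $\OO$. Thus a generator of $IQ^s$ has the lengths $(\omega+s)/2$ and $(\omega'+s)/2$.

Consequently, $\Delta(\OO)\subseteq d\Z$ if and only if the weight modulo $2d$ of a factorization in $\mathcal{I}^*(\OO)$ depends only on the factored ideal. Likewise, $\OO$ is half-factorial if and only if the weight itself depends only on the ideal. Both properties can be checked in each $H_{\p}$ separately, and the quotient group of $H_{\p}$ is $K_{\p}^{\times}$.
\end{proof}

\begin{theorem}\label{necessary}
If $\min\Delta(\OO)>1$, then $|\Pic(\OO)|\leq 2$ and every nonzero prime ideal of $\OO$ is unibranch.
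\end{theorem}

\begin{proof}
Set $d=\min\Delta(\OO)$. By Proposition~\ref{criterion}, we have $|\Pic(\OO)|\leq 2$, and there is a $d$-weight $w$ at each $\p$. Assume that $K_{\p}$ has at least two factors, and let $K_{\PP}$ be one of them. Let $\m$ be the maximal ideal of $\widehat{\OO}_{\p}$. The kernel $\mathfrak{q}$ of the projection $\widehat{\OO}_{\p}\to K_{\PP}$ is a nonzero prime ideal. By Nakayama's lemma there is some $z\in\mathfrak{q}\setminus\m\mathfrak{q}$. Since $\mathfrak{q}$ is prime, $z$ does not lie in the compact set $\{ab:a,b\in\m\}$. Hence every element of $K_{\p}^{\times}$ close to $z$ is an atom.

Choose $z'$ close to $z$ whose only vanishing component is the one in $K_{\PP}$. Then $z'+y$ is an atom for all small $y\in K_{\PP}^{\times}$. The small elements meet every class of $K_{\PP}^{\times}$ modulo $2d$-th powers, so $\{1,2\}$ contains a coset of $w(K_{\PP}^{\times})$. Thus $w(K_{\PP}^{\times})=0$. As $\PP$ was arbitrary, we obtain $w=0$, which is absurd.
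\end{proof}

\textit{From here until the end of the proof of Proposition~\ref{large}, let $\p$ be unibranch and let $w$ be a $d$-weight at $\p$. We write $R=\widehat{\OO}_{\p}$, with maximal ideal $\m$ and residue field $k$, where $|k|=q$ is a power of the prime $p$. Moreover, $\Rb$ is the valuation ring of $K_{\PP}$, with normalized valuation $v$ and residue field $\kb$.}

\smallskip
Every closed subring of $\Rb$ is local, and its units are its elements of valuation zero. We call $w$ {\it unramified} if $w(\Rb^{\times})=0$, that is, if $w=cv$ for some $c\in\Z/2d\Z$.

\begin{lemma}\label{integral}
If $w$ is integral, then it is unramified, and either all atoms have weight $2$ and valuation $1$, or the weight of each atom equals its valuation. In particular, $A_{\p}\subseteq\{1,2\}$.
\end{lemma}

\begin{proof}
The weights of factorizations define a homomorphism $K_{\PP}^{\times}\to\Z$. It vanishes on $R^{\times}$, which has finite index in $\Rb^{\times}$. So it is a multiple of $v$, necessarily $v$ or $2v$.
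\end{proof}

\section{A bound in the general case}\label{3}

Throughout this section, $x\in R$ is an element of least valuation among those having a factorization of weight $2$, and $e=v(x)$. If $u$ is an atom, then $u$ or $u^2$ has a factorization of weight $2$. Hence $e\leq 2v(p)$, and
\begin{equation}\label{slope}
\textnormal{each factorization of $z\in R\setminus\{0\}$ has weight at most $2v(z)/e$.}
\end{equation}

\begin{lemma}\label{perturb}
Suppose that all factorizations of elements of $R\setminus xR$ have weight at most $b$. If $2d\geq 3b+3$, then $w$ is integral. In particular, if $w$ is not integral, then $d\leq 6n-2$.
\end{lemma}

\begin{proof}
For $z\in R\setminus xR$, let $\lambda(z)\in[0,b]$ represent $w(z)$, and set $\lambda(x^jz)=2j+\lambda(z)$. On atoms, $\lambda$ equals the weight, so it suffices to show that $\lambda$ is additive.

Let $yz=x^jz'$ with $y,z,z'\in R\setminus xR$. For $i\in[1,j-1]$ we have
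\[
(y+x^i)z=x^i(z+x^{j-i}z').
\]
Thus for every $i\in[1,j]$, the number $2i$ is congruent modulo $2d$ to an element of $[-b,2b]$. This fails for $i=b+1$, whence $j\leq b$. Now $\lambda(y)+\lambda(z)$ and $2j+\lambda(z')$ are congruent elements of $[0,3b]$, and so they are equal.

Finally, $|R/xR|=|\kb|^e\leq p^{2n}$ implies $\m^{2n}\subseteq xR$. So $b=4n-2$ is always admissible.
\end{proof}

For additive subgroups $X,Y$ of a local ring, $XY$ denotes the group generated by all products. We write $X^{\times}$ for the set of units of the ring that lie in $X$, and $X^{\times}Y^{\times}$ for the set of their products. If $1\in X$, then $X$ is additively generated by $X^{\times}$. If the ring is finite and $1\in X\subseteq Y$, then comparing the images in the residue field gives
\begin{equation}\label{units}
|Y|/|X|\leq |Y^{\times}|/|X^{\times}|.
\end{equation}

The next lemma is an analogue, for local rings, of a result of Kainrath on finite fields \cite[Theorem 2.6]{Ka}. The claim in its proof adapts the linear Kneser theorem of Hou, Leung and Xiang \cite{HLX}.

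\begin{lemma}\label{cover}
Let $V\subseteq\Rb$ be an open $R$-submodule with $1\in V$ and $(V^2)^{\times}=V^{\times}V^{\times}$. Suppose that $q\geq 3$, or that $V=W^2$ for some $R$-module $W$ with $1\in W$. Then $V^2$ is a ring.
\end{lemma}

\begin{proof}
Let $B$ be the ring generated by $V$, and assume that $V^2\neq B$. Factor out an open ideal $J$ of $B$ that is maximal subject to $V^2+J\neq B$, and keep the notation for the images. Now $B$ is a finite local ring, $(V^2)^{\times}=V^{\times}V^{\times}$ still holds, and $V^2+I=B$ for every nonzero ideal $I$. Hence a nontrivial additive character that is trivial on $V^2$ is nontrivial on every nonzero ideal.

Fix such a character $\lambda$. The pairing $(a,b)\mapsto\lambda(ab)$ is perfect. Let $Z=(V^2)^{\perp}=\{y:yV\subseteq V^{\perp}\}$, so that $1\in Z$. If $0\neq y\in Z$, then the nontrivial character $a\mapsto\lambda(ya)$ is trivial on $V^2$ and on the annihilator of $y$. Hence $y$ is a unit. Thus the ring
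\[
\kappa=\{a\in B:aZ\subseteq Z\}=\{a\in B:aV^2\subseteq V^2\}\subseteq Z
\]
is a field. It contains the image of $R$, so $h=|\kappa|\geq q$. We replace $V$ by $\kappa V$, which does not change $V^2$.

\medskip
CLAIM: $\dim_{\kappa}V^2\geq 2\dim_{\kappa}V-1$.

\smallskip
Since $\lambda$ factors through a $\kappa$-linear form, we may extend scalars to an extension of $\kappa$ of large prime degree. Then $B$ stays local, the nonzero elements of $Z$ stay invertible, and the stabilizer of $Z$ is still the ground field. The number of subfields of $B$ containing $\kappa$ is at most the degree of the residue field over $\kappa$, so we may assume that it is less than $|\kappa|$. For each subfield $\kappa'\supsetneq\kappa$, the set $\{y:y\kappa'\subseteq Z\}$ is a proper subspace of $Z$. Choose a nonzero $y\in Z$ outside all these subspaces.

Consider the pairs $(X,Y)$ of subspaces with
\[
1\in X,\quad V\subseteq Y,\quad yXY\subseteq V^{\perp},\quad\dim X+\dim Y=\dim Z+\dim V.
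\]
One such pair is $(y^{-1}Z,V)$. Choose one with $X$ minimal. For each $a\in Y^{\times}$, the pair $(X\cap a^{-1}Y,\,Y+aX)$ has the same properties, whence $aX\subseteq Y$. Therefore $XY=Y$. The algebra $\kappa'$ generated by $X$ then satisfies $y\kappa'V\subseteq yY\subseteq V^{\perp}$, that is, $y\kappa'\subseteq Z$. So $\kappa'$ is a field, and $X=\kappa$ by the choice of $y$. We obtain $\dim V^{\perp}\geq\dim Y=\dim Z+\dim V-1$, which is the claim.

\medskip
Let $r=|V^{\times}|/(h-1)$ be the number of $\kappa^{\times}$-orbits in $V^{\times}$. Then $|V^{\times}V^{\times}|\leq(h-1)r(r+1)/2$. The claim and \eqref{units} yield
\[
\frac{|V|}{h}\leq\frac{|V^2|}{|V|}\leq\frac{|V^{\times}V^{\times}|}{|V^{\times}|}\leq\frac{r+1}{2}\leq\frac12\Big(\frac{|V|-1}{h-1}+1\Big),
\]
and hence $(h-2)(|V|-h)\leq 0$. If $h\geq 3$, then $V=\kappa$. If $h=2$, then $V=W^2$ and equality holds throughout. So the nonzero elements of $V$ are units, and distinct unordered pairs of them have distinct products. For $0\neq s\in W$, the relation $s\cdot s=1\cdot s^2$ now forces $s=1$, and again $V=\kappa$. In both cases $B=V^2$, a contradiction.
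\end{proof}

For $j\geq 1$ set $V_j=\Rb\cap x^{-j}R$. These are open $R$-modules with $1\in V_j$ and $V_iV_j\subseteq V_{i+j}$. By \eqref{slope}, the values of $w$ on $V_j^{\times}$ lie in $[1-2j,0]$ modulo $2d$.

\begin{lemma}\label{levels}
If $j\leq d$ and $w(V_j^{\times})=0$, then every element of $V_j^{\times}$ is a product of $j$ elements of $V_1^{\times}$. In particular, $V_j=V_1^j$.
\end{lemma}

\begin{proof}
Let $z\in V_j^{\times}$. A factorization of $x^jz$ has a weight in $[1,2j]$ that is congruent to $2j$ modulo $2d$, so its weight is $2j$. Thus each of its atoms attains equality in \eqref{slope}. Pairing the atoms of weight $1$, we obtain $j$ factors of valuation $e$.
\end{proof}

\begin{proposition}\label{unramified}
If $q\geq 3$, $d\geq 3$ and $w$ is unramified, then $w$ is integral.
\end{proposition}

\begin{proof}
By Lemmas~\ref{cover} and~\ref{levels}, $B=V_2$ is a ring and $V_3=B$. So the elements of $R$ of valuation at least $3e$ lie in $x^3B\subseteq x\m$, and all atoms have valuation less than $3e$.

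Let $T=v(R\setminus\{0\})\cap[e,2e-1]$. We have $xB\subseteq V_1$, $|B/xB|=|\kb|^e$ and $|V_1/xB|\leq|\kb|^{|T|}$. Since $B^{\times}=V_1^{\times}V_1^{\times}$, it follows from \eqref{units} that $|B/xB|<|V_1/xB|^2$. Therefore
\[
|T|>e/2.
\]
Write $w=cv$. Then $ce=2$, and $ci\in\{1,2,3\}$ for all $i\in T$ by \eqref{slope}.

\medskip
CASE 1: $c$ is even. Then $c$ has order $d$, and $ci=2$ for all $i\in T$. So $T\subseteq e+d\Z$ and $|T|\leq\lceil e/3\rceil$, which forces $e=1$ and $c=2$. The atoms have valuation less than $3$ and congruent to $1$ modulo $d$. Thus they have valuation $1$, and $w$ is integral.

\medskip
CASE 2: $c$ is odd. Then $e$ is even, and so $T$ contains two consecutive integers. Hence $c=\pm1$ and $T\subseteq e+\{-1,0,1\}+2d\Z$. If $c=-1$, then $e=2da+2d-2$ for some $a\geq 0$, and $|T|\leq 3a+2\leq e/2$, a contradiction.

So $c=1$ and $e=2da+2$ for some $a\geq 0$. Exactly $3a+2$ integers are available for $T$, and $e/2\geq 3a+1$. Thus all of them occur, and in particular $e+1\in T$. An element of valuation $e+1$ has a factorization of weight $3$. It is therefore the product of an atom of weight $1$ and an element of valuation at least $e$. This atom has valuation $1$, whence $e=2$. Now every atom has valuation less than $6\leq 2d$, so its valuation equals its weight. Again $w$ is integral.
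\end{proof}

We need Weil's estimate in the following form (see \cite[Theorem 2.1]{Wa}). Let $\ell$ be a prime power, let $G\in\F_{\ell}[X]$ have degree $m\geq 1$, and let $\theta$ be a nontrivial Dirichlet character modulo $G$. Then
\begin{equation}\label{weil}
\Big|\sum_{P\textnormal{ monic},\ \deg P=j}\Lambda(P)\theta(P)\Big|\leq(m-1)\ell^{j/2}\quad\textnormal{for all }j\geq 1,
\end{equation}
where $\Lambda$ is the von Mangoldt function of $\F_{\ell}[X]$.

\begin{lemma}\label{arc}
Let $s\in\Rb$, let $p^j\geq 16n^2$, and let $\theta$ be a character of $\Z_p[s]^{\times}$ with open kernel. Suppose that there is some $\gamma\in\mathbb{C}$ with $|\gamma|=1$ such that ${\rm Re}(\gamma\theta(Q(s)))\geq 1/2$ whenever $Q\in\Z_p[X]$, $\deg Q\leq j$ and $Q(s)$ is a unit. Then $\theta$ is trivial.
\end{lemma}

\begin{proof}
Set $C=\Z_p[s]$. Then $C/pC=\F_p[X]/(G)$, where $\deg G\leq n$ and $G$ is a power of a monic irreducible polynomial $G_1$.

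Suppose that $\theta$ is trivial on $1+p^{a+1}C$ for some $a\geq 1$. Then $\lambda(b)=\theta(1+p^ab)$ is an additive character of $C/pC$. If $P,Q$ have degree at most $j$ and $Q(s)$ is a unit, then
\[
\theta(Q(s)+ip^aP(s))=\theta(Q(s))\,\lambda(P(s)/Q(s))^i.
\]
By hypothesis the sum of these values over $i\in[0,p-1]$ is nonzero, so $\lambda(P(s)/Q(s))=1$. Let $\Pi$ be the product of all monic irreducible $Q\neq G_1$ in $\F_p[X]$ whose degree divides $j$. Then $\deg\Pi\geq p^j-j\geq n$. Hence each element of $C/pC$ has the form $P(s)/\Pi(s)$ with $\deg P<\deg\Pi$, and partial fractions show that $\lambda$ is trivial. By descending induction, $\theta$ is trivial on $1+pC$.

Thus $\theta$ is a Dirichlet character modulo $G$. If it is nontrivial, then \eqref{weil} gives $p^j/4\leq(p^j-j)/2\leq(n-1)p^{j/2}$, which contradicts $p^j\geq 16n^2$.
\end{proof}

\begin{theorem}\label{bound}
Every order $\OO$ in a number field of degree $n$ satisfies
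\[
\min\Delta(\OO)<30\log_2n+75.
\]
\end{theorem}

\begin{proof}
Let $d=\min\Delta(\OO)\geq 2$. By Proposition~\ref{criterion} and Theorem~\ref{necessary}, there is a nonintegral $d$-weight $w$ at some unibranch $\p$. Set $j=\lceil\log_p(16n^2)\rceil$. It suffices to show that $d<15j$, so assume that $d\geq 15j$.

On $V_{5j}^{\times}$, the character $\theta=\exp(\pi\sqrt{-1}\,w/d)$ takes its values in an arc of length less than $2\pi/3$. If $s\in V_5^{\times}$ and $\deg Q\leq j$, then $Q(s)\in V_{5j}$. Hence $w(V_5^{\times})=0$ by Lemma~\ref{arc}. By Lemma~\ref{levels}, we can apply Lemma~\ref{cover} to $V_2=V_1^2$. So $V_4$ is a ring and $V_5=V_1^5\subseteq V_4$.

It follows that every $z\in R$ with $v(z)\geq 5e$ lies in $x^5V_4\subseteq xR$. By \eqref{slope}, Lemma~\ref{perturb} applies with $b=9$. Thus $w$ is integral, a contradiction.
\end{proof}

\section{The sharp bound and characterizations}\label{4}

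We consider three conditions on a prime ideal $\p$ of $\OO$.
\begin{enumerate}
\item[(A)] $\p$ is {\it stable}, that is, $\p^2\OO_{\p}=y\p\OO_{\p}$ for some $y\in\p\OO_{\p}$.
\item[(B)] $\p\OO_{\p}$ is generated by two elements.
\item[(C)] The characteristic of $\OO/\p$ is larger than $4n^2$.
\end{enumerate}
Under each of them we show that every weight is unramified, and that nonintegral weights occur only for $d=2$. The letters $x$ and $e$ no longer have the meaning they had in Section~\ref{3}.

\begin{proposition}\label{stable}
Let $\p$ satisfy {\rm (A)}. Then either $w$ is integral, or $d=2$, $w=-v$ and $\m=\PP^2\Rb$. In the latter case $A_{\p}=\{2,3\}$.
\end{proposition}

\begin{proof}
Let $\m^2=y\m$. Then $S=y^{-1}\m$ is a subring of $\Rb$, and the atoms of $R$ are the elements of $y(S\setminus yS)$. Let $\xi\in\{1,2\}$ be the weight of $y$, and set $\sigma=3-2\xi\in\{1,-1\}$. Then $w(S\setminus yS)\subseteq\{0,\sigma\}$, and $w(S^{\times})=0$ by \eqref{coset}. Let $\n$ be the maximal ideal of $S$, and set $C=\n\setminus yS$. If $C=\emptyset$, then $S=\Rb$ and $A_{\p}=\{1\}$, so $w$ is integral. Now let $C\neq\emptyset$.

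First we show that $w(b)=\sigma$ for all $b\in C$. Assume that $w(b)=0$. Let $i$ be minimal with $b^i\in yS$, say $b^i=y^jz$ with $z\in S\setminus yS$. For $l\in[1,j-1]$, the identity $b^{i-1}(b+y^l)=y^l(b^{i-1}+y^{j-l}z)$ shows that $l\xi\in\{-1,0,1\}$ modulo $2d$. So $l\xi=2$ does not occur, and $j\xi\leq 2$. But then $0=w(b^i)=j\xi+w(z)\in\{1,2,3\}$, a contradiction.

Let $b,b'\in C$. Since $2\sigma\notin\{0,\sigma\}$, we have $bb'=y^jz$ with $j\geq 1$ and $z\in S\setminus yS$. Thus $2\sigma=j\xi+w(z)$. For $l\in[1,j-1]$, the identity $(b+y^l)b'=y^l(b'+y^{j-l}z)$ yields $l\xi=\sigma$ modulo $2d$.

\medskip
CASE 1: $\xi=1$. Then $j\leq 2$. So $2=j+w(z)$ holds in $\Z$, where $w(z)$ is read as $0$ or $1$. Hence $y^jz\mapsto j+w(z)$ is an additive integer-valued function on $S\setminus\{0\}$, and $w$ is integral.

\medskip
CASE 2: $\xi=2$. Then $j=1$ and $-2=2+w(z)$ with $w(z)\in\{0,-1\}$. Hence $d=2$ and $z\in S^{\times}$. Thus $bb'\in yS^{\times}$ for all $b,b'\in C$, which implies $\n=bS$. Consequently, $S=\Rb$, $v(b)=1$, $v(y)=2$ and $w=-v$.
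\end{proof}

\begin{proposition}\label{plane}
If $\p$ satisfies {\rm (B)} but not {\rm (A)}, then $w$ is integral.
\end{proposition}

\begin{proof}
We recall some standard facts. By Cohen's structure theorem, $R$ is the quotient of a two-dimensional regular local ring by an element of some order $E\geq 2$. So ${\rm gr}_{\m}(R)=k[X,Y]/(\Phi)$ for a form $\Phi$ of degree $E$. Since $\Rb$ is local, $\Phi$ is a scalar multiple of a power of an irreducible form $G$.

Let $x,y$ generate $\m$ and have initial forms $X,Y$, where $X\nmid G$. Set $s=y/x$ and $B=R[s]$. Then $\m^E=x\m^{E-1}$, $\m^{E-1}=x^{E-1}B$ and $B/xB=k[s]/(\Phi(1,s))$. As (A) fails, $E\geq 3$. In degrees less than $E$, initial forms multiply as polynomials. Thus an element whose initial form is irreducible of degree less than $E$ is an atom.

Choose an irreducible form $P$ of degree $E-1$. It is coprime to $G$, because $\deg G$ divides $E$. So the elements with initial form $P$ constitute a coset of $1+xB$, and $w(1+xB)=0$ by \eqref{coset}. Hence $w$ induces a homomorphism on $\Gamma=(B/xB)^{\times}/k^{\times}$. For a form $P$ coprime to $G$, we write $w(P)$ for its value at $P(1,s)$. If $P$ is irreducible of degree $j<E$, then $jw(x)+w(P)\in\{1,2\}$.

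Next, $x^i+y^{i+1}=x^i(1+xs^{i+1})$ is an atom for $i\in[2,E-2]$. Indeed, a proper factorization could be normalized to $(x^{i_1}+\alpha)(x^{i_2}+\beta)$ with $i_1+i_2=i$, $\alpha\in\m^{i_1+1}$ and $\beta\in\m^{i_2+1}$. Comparing terms of degree $i+1$ would give $X\mid Y^{i+1}$. Therefore $iw(x)\in\{1,2\}$ for all $i\in[1,E-2]$. This shows that $E\leq 4$, and that $w(x)=1$ if $E=4$.

\medskip
CASE 1: $E=4$. Since $w(x)=1$ for every admissible choice of $x$, we have $w(P)=0$ for the linear forms $P$ coprime to $G$. Irreducible quadratic forms coprime to $G$ have values in $\{0,-1\}$, and irreducible cubic forms have values in $\{-1,-2\}$. Each element of $\Gamma$ is represented by a cubic form, which is unique up to scalars. So $w(\Gamma)$ is a subgroup contained in $\{0,-1,-2\}$, and it cannot contain $-1$. Thus it has order two, and its nonzero value is taken precisely on the irreducible cubics. This gives $|\Gamma|=2(q^3-q)/3$, whereas $|\Gamma|=q^4(1-q^{-\deg G})/(q-1)\geq q^3$, a contradiction.

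\medskip
CASE 2: $E=3$ and $\deg G=3$. Then $B=\Rb$, $v(x)=1$ and $|\Gamma|=q^2+q+1$. For linear $P$, the element $w(P)\in\{-1,0,1\}$ has odd order, so it is zero. Each element of $\Gamma$ is a quotient of two linear forms, because any two planes in $B/xB$ meet nontrivially. Hence $w$ is unramified, and an irreducible quadratic form shows that $w(x)=1$. The elements of valuation at least $3$ lie in $x\m$. So each atom has valuation at most $2$, equal to its weight, and $w$ is integral.

\medskip
CASE 3: $E=3$ and $\deg G=1$. We may take $G=Y$, so that $s^3=xg$ for some $g\in B$. All elements of $x(s+xB)$ are atoms, and $s(1+s^2B)\subseteq s+xB$. Thus $w(1+s^2B)=0$. Modulo $s^2$, every element of $\Gamma$ is represented by a linear form. So $w(x)+w(\Gamma)\subseteq\{1,2\}$, and $w(B^{\times})=0$. As before $w(x)=1$, and therefore $w(s+xB)\subseteq\{0,1\}$.

The element $x^2(s^2+x)$ is an atom. Otherwise $s^2+x=(s+xb)(s+xb')$ for some $b,b'\in B$, and $1$ would lie in the maximal ideal $sB+xB$. Hence $w(s^2+x)\in\{-1,0\}$.

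If $B$ is a valuation ring, then $v(s)=1$ and $v(x)=3$. So $1=3w(s)\in\{0,3\}$, a contradiction. Hence $x$ and $s$ minimally generate the maximal ideal of $B$, and $g=sg_1+xg_2$ with $g_1,g_2\in B$. The associated graded ring of $B$ is again defined by a power of an irreducible form. If $g_1$ were a unit, then $s^3=x(sg_1+xg_2)$ would give a quadratic relation with two distinct linear factors. So $g_1$ is a nonunit, and
\[
s(s^2+x)=x(1+g_1)s'\quad\textnormal{with }s'\in s+xB.
\]
Now $w(s)+w(s^2+x)=1+w(s')$ forces $w(s)=1$ and $w(s')=0$. The same argument with $xs'$ in place of $y$ gives $w(s')=1$, a contradiction.
\end{proof}

\begin{proposition}\label{large}
Let $\p$ satisfy {\rm (C)}. Then $w$ is unramified. If $w$ is not integral, then $d=2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{integral} and Proposition~\ref{unramified}, it suffices to show that a nonintegral $w$ is unramified. Lemma~\ref{perturb} gives $d\leq 6n-2<p$, so $p\nmid 2d$. Hence $\theta=\exp(\pi\sqrt{-1}\,w/d)$ is trivial on the principal units of $\Rb$. It thus induces a character of $\kb^{\times}$ that is trivial on $k^{\times}$. Assume that this character is nontrivial. If $s\in\kb\setminus k$ and $\theta$ is nontrivial on $k(s)^{\times}$, then \eqref{weil} yields
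\begin{equation}\label{line}
\Big|\sum_{a\in k}\theta(s+a)\Big|\leq(n-1)\sqrt{q}<q.
\end{equation}

Fix a uniformizer $t$. For $j\in\Z$, let $U_j\subseteq\kb$ be the $k$-space of the residues of $z/t^j$, where $z\in R$ and $v(z)\geq j$. Then $U_0=k$, and $U_j=\kb$ for large $j$. Let $i>0$ be minimal such that $\theta$ is not constant on $U_i\setminus\{0\}$.

For $j<i$ with $U_j\neq 0$, choose $0\neq\gamma_j\in U_j$, and let $k_j$ be the field generated by $\gamma_j^{-1}U_j$. Since $\kb/k$ has fewer than $q$ intermediate fields, $k_j=k(\rho)$ for some $\rho\in\gamma_j^{-1}U_j$. By \eqref{line}, $\theta$ is trivial on $k_j^{\times}$.

Choose $z,z'\in R$ of valuation $i$ such that the residue $s$ of $z'/z$ satisfies $\theta(s)\neq 1$. Then $s$ lies in none of the fields $k_j$. Consider the $q$ elements $z_a=z'+az$, where $a$ runs through representatives of $k$ in $R$. All of them have valuation $i$.

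\medskip
CLAIM: At most $2n$ of the elements $z_a$ are not atoms.

\smallskip
Let $x\in\m$ have least valuation $e$, and let $\overline{x}$ be the residue of $x/t^e$. Let $J$ consist of $e$ and of all $j\geq 1$ with $U_j\neq\overline{x}U_{j-e}$. The dimensions of $U_j/\overline{x}U_{j-e}$ for $j\geq 0$ add up to the length of $R/xR$, which is at most $n$. Hence $|J|\leq n$.

If $z_a$ is not an atom, then the residue of $z_a/t^i$ is a product of elements of $U_j$ and $U_{i-j}$ for some $j\in[1,i-1]$. If $j\notin J$, then we can replace $j$ by $e$. So $s+a\in\delta_jk_j^{\times}k_{i-j}^{\times}$ for some $j\in J$, where $\delta_j\in\kb^{\times}$ does not depend on $a$.

Let $\sigma$ and $\tau$ generate the Galois groups of $\kb$ over $k_j$ and over $k_{i-j}$. Every $b\in k_j^{\times}k_{i-j}^{\times}$ satisfies $bb^{\sigma\tau}=b^{\sigma}b^{\tau}$. Thus $a$ is a root of
\[
(X+s)(X+s^{\sigma\tau})-\delta(X+s^{\sigma})(X+s^{\tau}),
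\]
where $\delta\neq 0$ depends only on $j$. This polynomial does not vanish at $-s$, so it has at most two roots. The claim follows.

\medskip
On atoms, $\theta$ takes two values that are at an angle of at most $\pi/2$. By the claim and \eqref{line},
\[
\frac{q-2n}{\sqrt2}-2n\leq\Big|\sum_a\theta(z_a)\Big|\leq(n-1)\sqrt{q}.
\]
Since $n<\sqrt{q}/2$, this gives $(\sqrt2-1)\sqrt{q}<1$, which is false.
\end{proof}

\begin{theorem}\label{main}
Let $\OO$ be an order in a number field $K$ such that each unibranch prime ideal containing $\f$ satisfies {\rm (A)}, {\rm (B)} or {\rm (C)}. Then $\min\Delta(\OO)\leq 2$. Moreover, $\min\Delta(\OO)=2$ if and only if the following conditions are satisfied:
\begin{enumerate}
\item[(a)] $|\Pic(\OO)|=|\Pic(\OO_K)|\leq 2$.
\item[(b)] Above each prime ideal $\p\supseteq\f$ there is only one prime ideal $\PP$ of $\OO_K$.
\item[(c)] If $\PP$ is principal, then $A_{\p}\subseteq 1+2\Z$. If $\PP$ is not principal, then $A_{\p}\subseteq\{1,2\}+4\Z$ or $A_{\p}\subseteq\{2,3\}+4\Z$.
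\item[(d)] $A_{\p}\not\subseteq\{1,2\}$ for at least one $\p\supseteq\f$.
\end{enumerate}
For an arbitrary order, {\rm (a)--(d)} imply that $\min\Delta(\OO)$ is even and positive.
\end{theorem}

\begin{proof}
Let $d=\min\Delta(\OO)\geq 2$. Theorem~\ref{necessary} gives (b) and $|\Pic(\OO)|\leq 2$. Let $w_{\p}$ be the weights from Proposition~\ref{criterion}. The prime ideals not containing $\f$ satisfy (A). So by Lemma~\ref{integral} and Propositions~\ref{stable}--\ref{large}, every $w_{\p}$ is unramified. Since one of them is not integral, we have $d=2$. Write $w_{\p}=c_{\p}\mathsf{v}_{\PP}$ with $0\neq c_{\p}\in\Z/4\Z$.

The reduction of $w_{\p}$ modulo $2$ agrees with $\chi_{\p}$ on atoms, and hence everywhere. Thus every $\chi_{\p}$ is trivial on the local units of $\OO_K$, which proves (a). It follows that $c_{\p}$ is odd if and only if $\PP$ is not principal. The values $c_{\p}=2,1,-1$ give the three inclusions in (c). If $A_{\p}\subseteq\{1,2\}$, then $1\in A_{\p}$, so $c_{\p}\in\{1,2\}$ and $w_{\p}$ is integral. This proves (d).

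Conversely, let $\OO$ be any order that satisfies (a)--(d). By (a), $\chi_{\p}(z)$ is trivial if and only if $\PP^{\mathsf{v}_{\PP}(z)}$ is principal. By (c), one of $2\mathsf{v}_{\PP}$, $\mathsf{v}_{\PP}$, $-\mathsf{v}_{\PP}$ is a $2$-weight as required in Proposition~\ref{criterion}. By (d) and Lemma~\ref{integral}, these weights are not all integral. Hence $\emptyset\neq\Delta(\OO)\subseteq 2\Z$.
\end{proof}

\begin{corollary}\label{small}
Suppose that $\OO=\Z[\alpha]$ for some $\alpha$, or that $n\leq 3$, or that $\OO=\Z+\mathfrak{a}$ for a nonzero ideal $\mathfrak{a}$ of $\OO_K$. Then $\min\Delta(\OO)\leq 2$. Equality holds if and only if the following conditions are satisfied:
\begin{enumerate}
\item[(a)] $|\Pic(\OO)|=|\Pic(\OO_K)|=2$.
\item[(b)] Each $\p\supseteq\f$ is unibranch. Moreover, either $A_{\p}=\{1\}$, or $\PP$ is not principal and $A_{\p}$ equals $\{1,2\}$ or $\{2,3\}$.
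\item[(c)] $A_{\p}=\{2,3\}$ for at least one $\p$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, Lemma~\ref{integral} and Propositions~\ref{stable} and~\ref{plane}, it suffices to show that each unibranch $\p\supseteq\f$ satisfies (A) or (B). For $\Z[\alpha]$, condition (B) is clear. Now let $R$, $\m$, $\Rb$ and $p$ belong to $\p$ as before.

Let $n\leq 3$, and let $x\in\m$ have least valuation. Then $\m/x\m$ has length at most $3$. So either $\m/\m^2$ has dimension at most $2$, or $\m^2=x\m$.

Let $\OO=\Z+\mathfrak{a}$. Then $\m=p\Z_p+\mathfrak{a}\Rb$. If $p\in\mathfrak{a}\Rb$, then $\m$ is a principal ideal of $\Rb$. Otherwise $\mathfrak{a}\Rb\subseteq p\Rb$, and $\m^2=p\m$. In both cases (A) holds.
\end{proof}

\begin{corollary}\label{conductor}
Let $f$ be a positive integer and let $\OO_f=\Z+f\OO_K$. Then $\min\Delta(\OO_f)>1$ if and only if the following conditions are satisfied:
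\begin{enumerate}
\item[(a)] $|\Pic(\OO_f)|=|\Pic(\OO_K)|=2$.
\item[(b)] $f$ is squarefree, and for each prime $p\mid f$, the ideal $p\OO_K$ is either prime or the square of a nonprincipal prime ideal.
\item[(c)] The second alternative in {\rm (b)} occurs for at least one $p$.
\end{enumerate}
\end{corollary}

\begin{proof}
The prime ideals containing the conductor are the ideals $\p=p\Z+f\OO_K$ with $p\mid f$. Such a $\p$ is unibranch if and only if $p\OO_K=\PP^r$ for some $\PP$ and $r$. In this case, let $p^a$ be the exact power of $p$ dividing $f$. The atoms of $R=\Z_p+p^a\Rb$ are the elements of $p(S\setminus pS)$, where $S=\Z_p+p^{a-1}\Rb$.

If $a=1$, then $A_{\p}=[r,2r-1]$. If $a\geq 2$, then $p$ and $p^au$ are atoms, where $u$ is any unit of $\Rb$ outside $\Z_p+p\Rb$. So $r,ar\in A_{\p}$. This violates Corollary~\ref{small}(b), since $\PP$ is principal when $r=1$. The assertion now follows from Corollary~\ref{small}.
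\end{proof}

For real quadratic $K$, Corollary~\ref{conductor} is \cite[Theorem 2.9]{Re}, where the nonprincipality of a ramified prime ideal is expressed by a norm equation.

\section{An example and additional remarks}\label{5}

Theorem~\ref{main} leaves room for a principal $\PP$ with $A_{\p}\neq\{1\}$, which cannot happen in Corollary~\ref{small}. We show that such prime ideals do occur in orders with unusual sets of distances.

Let $\eta$ be a root of $X^3-3X+1$, let $t^3=2$, and set $K=\Q(\eta,t)$. The field $\Q(\eta)$ is the cyclic cubic field of conductor $9$, and $2$ is inert in it. So $\PP=t\OO_K$ is the only prime ideal above $2$. The completion of $\OO_K$ at $\PP$ is $\Rb=W[t]$, where $W=\Z_2[\eta]$. Its residue field is $\F_8=\F_2(g)$, where $g$ is the residue of $\eta$ and $g^3=g+1$.

\begin{lemma}\label{field}
The field $K$ has class number one, and $(\eta-t)/(1+t)$ is a unit of $\OO_K$.
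\end{lemma}

\begin{proof}
Over $\Q_3$, the element $\eta$ generates a cyclic cubic extension, and $t$ generates a nonnormal one. So $K$ has a single prime ideal $\mathfrak{Q}$ above $3$. The norm of $\alpha+\beta t$ to $\Q(\eta)$ is $\alpha^3+2\beta^3$, which gives the following absolute norms.
\[
\begin{array}{c|c|c|c|c|c}
z&1+t&\eta-t&1-\eta t&\eta+t&\eta^2+t\\\hline
|{\rm N}(z)|&3^3&3^3&3^4&53&3^4\cdot 17
\end{array}
\]
Hence $(\eta-t)/(1+t)$ is a unit. Moreover, $\varpi=(1-\eta t)/(1+t)$ generates $\mathfrak{Q}$, which has norm $3$.

Let $\zeta$ be a primitive cube root of unity. The difference between $\varpi$ and its conjugate under $t\mapsto\zeta t$ is
\[
\frac{(\zeta-1)t(1+\eta)}{(1+t)(1+\zeta t)},
\]
which has $3$-adic valuation $1/6$. The different of $\Q(\eta)$ has $3$-adic valuation $4/3$, so that of $K$ has $3$-adic valuation $5/3$. The prime $2$ is tamely ramified, and no other prime ramifies. Thus $|\mathsf{d}_K|=2^6\cdot 3^{15}$. Since $K$ has three complex places, the Minkowski bound is less than $59$.

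A prime ideal of norm less than $59$ other than $\PP$ and $\mathfrak{Q}$ has prime norm $\ell\equiv\pm1\bmod 9$, and $2$ is a cube modulo $\ell$. This leaves $\ell=17$ and $\ell=53$. For each of these, the prime ideals of norm $\ell$ are conjugate over $\Q(t)$, and the table shows that one of them is principal.
\end{proof}

\begin{theorem}\label{example}
Let $V=\{a+2bt+ct^2:a,b,c\in W,\ b\equiv c^4\bmod 2W\}$, $R=\Z_2+2V$ and $\OO=\OO_K\cap R$. Then $\OO$ is an order in $K$ with trivial Picard group, and $\min\Delta(\OO)=2$.
\end{theorem}

\begin{proof}
Set $\tau=t^2$ and $B=W[\tau]=W+2Wt+Wt^2$. Then $B/2B=\F_8[\tau]/(\tau^3)$, and $V$ is the preimage in $B$ of the additive group $\{a+c\tau+c^4\tau^2:a,c\in\F_8\}$. Since $2B\subseteq V\subseteq B$, the set $R$ is a ring with maximal ideal $\m=2V$, and $t^8\Rb\subseteq R$. The nonzero elements of $\m$ have the valuations $3,5,6,8,9,10,\dots$, and for each of these every leading coefficient in $\F_8^{\times}$ occurs. So $\OO$ is an order whose only prime ideal above $2$ is $\p=\PP\cap\OO$, and $\widehat{\OO}_{\p}=R$.

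\smallskip
First we show that $\Pic(\OO)$ is trivial. By Lemma~\ref{field}, it suffices to prove that $\Rb^{\times}=\OO_K^{\times}R^{\times}$. The unit $\eta$ generates $\F_8^{\times}$. Consider the units $t-1$ and $(\eta-t)/(\eta(1+t))$, together with the conjugates of the latter over $\Q(t)$. Modulo $t^2$ they are congruent to $1+at$ with $a=1,g^2,g^4,g$, and these values span $\F_8$. Thus global units cover $(1+t^i\Rb)/(1+t^{i+1}\Rb)$ for $i=1$. Repeated squaring shows that they also cover it for $i=2,4,7$. All other $i\geq 1$ are covered by $1+\m$.

\smallskip
Next we show that no $z\in\m$ of even valuation is an atom. If $v(z)\geq 11$, then $z\in 2\m$. If $v(z)\in\{6,8\}$, then $z=4z'$ with $z'\in B$. It then suffices to find $u\in V^{\times}$ and $u'\in V$ with $z'\equiv uu'\bmod 2B$, because this implies $z'/u\in V$. Write $z'\equiv z_0+z_1\tau+z_2\tau^2$ with $z_i\in\F_8$.

\medskip
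CASE 1: $v(z)=8$. Then $z_0=0\neq z_1$, and $z'\equiv(1+c\tau+c^4\tau^2)(z_1\tau+z_1^4\tau^2)$ for a suitable $c\in\F_8$.

\medskip
CASE 2: $v(z)=6$. Then $z_0\neq 0$. If $z_1=0$, then $z'$ is congruent to the square of an element $a+c\tau+c^4\tau^2$. If $z_1z_2\neq 0$, then we take $u\equiv a$, where $a^3=z_1^4/z_2$.

Now let $z_2=0\neq z_1$. The group $V/2B$ is preserved by the Frobenius automorphism of $\F_8$. For $\mu\in\F_8^{\times}$, it is also preserved by the substitution $\tau\mapsto\mu^3\tau$ followed by multiplication with $\mu^{-2}$. On products, the latter map acts by $(z_0,z_1)\mapsto(\mu^{-4}z_0,\mu^{-1}z_1)$. So only the conjugacy class of $z_1^4/z_0$ matters. The three classes, represented by $1$, $g$ and $g^3$, are realized by
\begin{align*}
(1+\tau+\tau^2)(g^2+g\tau+g^4\tau^2)&=g^2+g^4\tau,\\
(g^2+\tau+\tau^2)(g^5+g\tau+g^4\tau^2)&=1+g^2\tau,\\
(g+\tau+\tau^2)(g^3+\tau+\tau^2)&=g^4+\tau.
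\end{align*}

\medskip
CASE 3: $v(z)=10$. Write $z=(2t^2)^2z'$ with $z'\in\Rb^{\times}$. The group $V'=\Rb\cap t^{-2}V$ contains $2\Rb$. Its units in $\Rb/2\Rb=\F_8[t]/(t^3)$ are the elements $c(1+at+c^3t^2)$ with $c\neq 0$. As above, it suffices to write $z'\equiv r^2(1+z_1t+z_2t^2)$ as a product of two of them. Taking the leading coefficients $rh$ and $r/h$, we have to solve
\[
z_2=a(a+z_1)+r^3(h^3+h^{-3})\quad\textnormal{with }a\in\F_8\textnormal{ and }h\in\F_8^{\times}.
\]
The first summand runs through a subgroup of $\F_8$ of index at most two. The second takes the values $0,r^3g^3,r^3g^5,r^3g^6$, which span $\F_8$ and hence meet every coset of that subgroup. So a solution exists.

\medskip
Thus $5\in A_{\p}\subseteq 1+2\Z$, and $\min\Delta(\OO)$ is even by the last statement of Theorem~\ref{main}. By Case 3, the element $32$ is a product of three atoms of valuation $5$ in $R$. It is also the fifth power of the atom $2$. Since $\Pic(\OO)$ is trivial, $32$ has the lengths $3$ and $5$ in $\OO$ as well. Therefore $\min\Delta(\OO)=2$.
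\end{proof}

\begin{remark}\label{open}
We do not know whether the hypothesis of Theorem~\ref{main} can be dropped. An order with $\min\Delta(\OO)\geq 3$ would need a nonintegral $d$-weight with $d\geq 3$. The prime ideal carrying it would have residue characteristic at most $4n^2$ and embedding dimension at least three, and it would not be stable. In particular, $n\geq 4$. By Proposition~\ref{unramified}, such a weight cannot be unramified unless the residue field is $\F_2$. For orders with such prime ideals, our results are Proposition~\ref{criterion}, Theorems~\ref{necessary} and~\ref{bound}, and the last statement of Theorem~\ref{main}.
\end{remark}

\end{document}
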